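\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,stmaryrd,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\etime}[1]{\ensuremath{\mathrm{E}^{#1}\mathrm{TIME}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rules}{\mathcal{R}}
\newcommand{\Data}{\mathcal{DA}}
\newcommand{\sy}[1]{\mathtt{#1}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\nil}{\sy{[]}}
\newcommand{\cons}{\mathord{\sy{;}}}
\newcommand{\lst}{\sy{list}}
\newcommand{\blank}{\square}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\val}{\mathit{val}}
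\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Top}{\mathsf{top}}
\newcommand{\Pred}{\mathsf{pred}}
\newcommand{\Sgn}{\mathsf{sgn}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bp}{\mathbf{p}}

\title[Higher-Order Cons-Free Term Rewriting: A Short Proof]{Complexity Hierarchies and Higher-Order Cons-Free Term Rewriting: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cons-free term rewriting system can inspect its input but cannot assemble new data. Kop and Simonsen proved that, for every $K\geq 1$, left-linear cons-free constructor systems of type order $K$ accept exactly the sets in $\etime{K}$ when no reduction strategy is imposed.

We give a short, self-contained proof of this theorem. To simulate a Turing machine, we shift its tape by one cell in each step, so that counters only need to count down, and we obtain the counters of all orders from one set of equations. For the converse, we saturate a finite table of intersection types. The correctness of this algorithm takes two brief inductions, and requires neither a termination argument nor a normal form for reductions.
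\end{abstract}

\maketitle

\section{Introduction}

Jones~\cite{jones}, building on work of Goerdt~\cite{goerdt}, showed that complexity classes can be described by forbidding functional programs to allocate data. Such \emph{cons-free} programs can store information only in their pending calls and in the functions they pass around. Their power therefore depends on the order of their types: deterministic programs with first-order functions decide the sets in P, and every further order adds an exponential.

Kop and Simonsen~\cite{ks16,ks17} carried this idea over to higher-order term rewriting, where rules may overlap and arguments may be copied before they are evaluated. An unevaluated term of base type then stands for the \emph{set} of its results, and can store a bit for every position of the input. Their main theorem says that cons-free systems of order $K$ accept precisely the sets in $\etime{K}$, the class of $K$-fold exponential time with linear exponent. The absence of a strategy matters: under call-by-value, non-deterministic programs behave very differently~\cite{esop}.

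To our knowledge, the only proofs of this theorem are those of~\cite{ks16,ks17}, and both directions are laborious. The simulation in~\cite{ks17} follows the head of a Turing machine using counters with predecessor, successor and equality. These come from four constructions: a linear counter, products, an exponential counter made of functions, and a separately programmed exponential counter made of sets. For the converse, the rewriting system is replaced by an infinite labeled one, which is proved terminating by a computability argument. Reductions are then rearranged into semi-outermost form and compared with an algorithm by a mutual induction.

This paper proves the same theorem (Corollary~\ref{cor:main}) with three simplifications.
\begin{enumerate}[label=(\roman*)]
\item We read the computation of the machine in a moving frame. This removes successor and equality from the counters.
\item We treat sets and functions as two ways to tabulate digits, and count in a large base. Subtraction is then programmed and verified once for all orders, and products of counters are not needed.
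\item We describe terms by sets of intersection types. Application is monotone on such sets, so reduction steps can be handled one by one, wherever they occur. The labeled system, its termination proof and the semi-outermost reductions all disappear.
\end{enumerate}

Many ingredients are inherited. Numbers as functions from positions to digits, and simulation by recursion on time and position, are used in~\cite{jones}; related constructions appear for higher-order Datalog~\cite{datalog} and, recently, for recursion schemes~\cite{jinmathur}. From~\cite{ks16,ks17} we take safe terms, the use of unevaluated terms as sets of suffixes, and the plan of saturating a finite table. Computing a digit from a test on all lower digits occurs in an example of~\cite{ks16}. The moving frame is a familiar device for making cellular automata one-way. Intersection types go back to Coppo and Dezani~\cite{cd}; their finite versions are a standard tool in higher-order model checking~\cite{kobayashi,ko} and in the complexity analysis of the typed $\lambda$-calculus~\cite{terui}. Our soundness proof is a logical relation in the style of Plotkin~\cite{plotkin}. What we contribute is the way these ideas are combined. No result of the cited papers is assumed.

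\section{Preliminaries}

\subsection{Computational complexity}

Fix a finite alphabet $I\supseteq\{0,1\}$. A \emph{decision problem} is a subset of $I^+$. Put $\exp_2^0(n)=n$ and $\exp_2^{k+1}(n)=2^{\exp_2^k(n)}$. For $K\geq1$, the class $\etime{K}$ consists of the problems decided by a deterministic Turing machine in time $O(\exp_2^K(an))$ for some $a\in\mathbb{N}$. We have
\begin{equation}\label{eq:exp}
\exp_2^k(u)\cdot\exp_2^k(v)\leq\exp_2^k(u+v)\qquad(k,u,v\geq1).
\end{equation}
This is an equality for $k=1$, and follows for larger $k$ by induction, since the sum of two numbers $\geq2$ is at most their product. Hence a polynomial in $\exp_2^K(an)$ is bounded by $\exp_2^K(a'n)$ for some $a'$. In particular, the number of tapes is irrelevant.

\subsection{Applicative term rewriting systems}

We work in the setting of~\cite{ks17}. \emph{Types} are built from \emph{sorts} (base types) with the right-associative arrow $\Rightarrow$. Sorts have order $0$, and the order of $\sigma\Rightarrow\tau$ is $\max(\mathit{order}(\sigma)+1,\mathit{order}(\tau))$. \emph{Terms} are built from typed variables and the typed symbols of a finite signature $\F$ by well-typed application, which associates to the left. Each term thus has the form $s=a\ s_1\cdots s_m$ with a variable or symbol $a$ as its \emph{head}. The \emph{subterms} of $s$ are $s$ itself and the subterms of $s_1,\dots,s_m$. A term without variables is \emph{ground}.

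The signature is divided into \emph{constructors} and \emph{defined symbols}. A \emph{pattern} is a variable, or a term $\mathsf{c}\ \ell_1\cdots\ell_m$ of base type with $\mathsf{c}$ a constructor and all $\ell_j$ patterns. Ground patterns are called \emph{data terms}, and form the set $\Data$. A \emph{basic term} is a term of base type consisting of a defined symbol applied to data terms.

All our systems are left-linear constructor systems. That is, a \emph{rule} has the form $\ff\ \ell_1\cdots\ell_k\to r$, where $\ff$ is a defined symbol, the $\ell_j$ are patterns, no variable occurs twice on the left, and every variable of $r$ occurs on the left. The two sides have the same type, which need not be a sort. An \emph{applicative term rewriting system} (ATRS) is a pair $(\F,\Rules)$ with $\Rules$ a finite set of rules. Its \emph{order} is the largest order of the type of a symbol. Reduction is the least relation $\to$ such that $\ell\theta\to r\theta$ for all rules $\ell\to r$ and type-preserving substitutions $\theta$, and such that $s\to s'$ implies $s\ t\to s'\ t$ and $t\ s\to t\ s'$ whenever these are terms. Rules may overlap, and reductions may be infinite.

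\subsection{Deciding problems using rewriting}

For a ground term $s$ of base type, let
\[
\val(s)=\{d\in\Data\mid s\to^*d\},
\]
and write $s\Downarrow d$ if $\val(s)=\{d\}$. Thus $s\Downarrow d$ says both that $d$ is reachable and that no other data term is.

We assume constructors $\sy{true},\sy{false}:\sy{bool}$, a constant $\sy{a}:\sy{symb}$ for each $a\in I$, the empty list $\nil:\lst$, and an infix constructor $\cons:\sy{symb}\Rightarrow\lst\Rightarrow\lst$. Further constructors are allowed, but our simulation will not use any. The list corresponding to a word $w$ is denoted $\overline{w}$.

\begin{definition}
An ATRS with a defined symbol $\sy{decide}:\lst\Rightarrow\sy{bool}$ \emph{accepts} the set $X$ of all $w\in I^+$ with $\sy{decide}\ \overline{w}\to^*\sy{true}$. It \emph{decides} $X$ if, in addition, $\sy{decide}\ \overline{w}\to^*\sy{false}$ holds exactly for the $w\in I^+\setminus X$.
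\end{definition}

\section{Cons-free rewriting}

\begin{definition}
An ATRS is \emph{cons-free} if, in every rule $\ff\ \ell_1\cdots\ell_k\to r$, each subterm of $r$ headed by a constructor is a data term or a subterm of some $\ell_j$.
\end{definition}

\subsection{Properties of cons-free term rewriting}

Fix a cons-free ATRS. Let $\B$ be a set of data terms that is closed under subterms and contains all data subterms of right-hand sides. We will use $\B=\Data$ in \S\,\ref{sec:simulation} and a finite set in \S\,\ref{sec:algorithm}. The point of cons-freeness is that the elements of $\B$ may be treated as atoms.

\begin{definition}
The \emph{$\B$-safe} terms are those built by application from variables, defined symbols and elements of $\B$.

A \emph{$\B$-instance} of a rule $\ff\ \ell_1\cdots\ell_k\to r$ is obtained by substituting for the variables in the non-variable $\ell_j$, on both sides, so that each such $\ell_j$ becomes an element of $\B$. It has the form $\ff\ p_1\cdots p_k\to r'$, where each $p_j$ is an element of $\B$ or a variable, and these variables are distinct.
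\end{definition}

Elements of $\B$ have base type and cannot be applied. So a $\B$-safe term headed by a constructor belongs to $\B$.

\begin{lemma}\label{lem:safe}
Right-hand sides of $\B$-instances are $\B$-safe. If $s$ is ground and $\B$-safe and $s\to t$, then so is $t$. Moreover, the step replaces $\ell\theta$ by $r\theta$ for some $\B$-instance $\ell\to r$, where $\theta$ sends the variables of $\ell$ to ground $\B$-safe terms.
\end{lemma}

\begin{proof}
Forming an instance replaces some variables by subterms of elements of $\B$, hence by elements of $\B$. By cons-freeness, each constructor-headed subterm of the original right-hand side is either already in $\B$, or is a subterm of a non-variable $\ell_j$ and so becomes an element of $\B$. This gives the first claim.

Data terms contain no redexes, so the redex $\ff\ s_1\cdots s_k$ contracted in $s$ lies outside the atoms from $\B$, and the $s_j$ are ground and $\B$-safe. If $s_j$ is matched by a non-variable pattern, it is headed by a constructor and so lies in $\B$. The step therefore uses a $\B$-instance, with the remaining $s_j$ substituted for its variables. By the first claim, the result is $\B$-safe.
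\end{proof}

The next lemma lets us calculate $\val$ as if the rules were the clauses of a lazy program.

\begin{lemma}[Unfolding]\label{lem:unfold}
Let $s=\ff\ s_1\cdots s_m$ be a ground $\B$-safe term of base type, with $\ff$ a defined symbol. Then
\[
\val(s)=\bigcup\val\big((r\theta)\ s_{k+1}\cdots s_m\big),
\]
where the union is over the $\B$-instances $\ff\ p_1\cdots p_k\to r$ such that $p_j\in\val(s_j)$ whenever $p_j\in\B$, and $\theta$ sends each variable $p_j$ to $s_j$.
\end{lemma}

\begin{proof}
For $\supseteq$, reduce $s_j$ to $p_j$ whenever $p_j\in\B$, and apply the instance. For $\subseteq$, a reduction from $s$ to a data term $d$ has a first step that is not inside an argument. By Lemma~\ref{lem:safe}, this step has the form $\ff\ s_1'\cdots s_m'\to(r\theta')\ s_{k+1}'\cdots s_m'$ for a $\B$-instance $\ff\ p_1\cdots p_k\to r$, where $s_j\to^*s_j'$ for all $j$ and $s_j'=p_j\theta'$ for $j\leq k$. This instance occurs in the union, and
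$(r\theta)\ s_{k+1}\cdots s_m\to^*(r\theta')\ s_{k+1}'\cdots s_m'\to^*d$.
\end{proof}

\section{Simulating $\etime{K}$ Turing machines}\label{sec:simulation}

Fix $K\geq1$ and a Turing machine. We build a single ATRS. Each defined symbol receives all its rules in one place, and claims about values refer to the finished system. They are all calculated with Lemma~\ref{lem:unfold} for $\B=\Data$, and so take every possible reduction into account. We use the following conventions.
\begin{itemize}
\item \emph{Safe} means $\Data$-safe. The input is a word $w$ of length $n\geq1$.
\item Every defined symbol other than $\sy{decide}$ has an extra first argument of sort $\lst$, which we do not display. In the rules it is always the variable $cs$. In claims about values, $cs$ stands for $\overline{w}$.
\item Bold letters denote tuples. A tuple in argument position abbreviates its components, one after another.
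\item The \emph{numeral} $\num{d}$ is the list $\sy{0}\cons\cdots\cons\sy{0}\cons\nil$ of length $d$. Numerals are data terms, so they may occur freely in rules.
\end{itemize}
Defined symbols other than $\sy{decide}$ and $\sy{answer}$ have output sort $\lst$. We branch on whether a list is empty, using
\[
\sy{ifz}\ \nil\ y\ z\to y\qquad\qquad\sy{ifz}\ (h\cons xs)\ y\ z\to z .
\]
If $s\Downarrow\num{d}$, then $\val(\sy{ifz}\ s\ t\ t')$ is $\val(t)$ for $d=0$ and $\val(t')$ for $d>0$, however the other branch behaves.

\subsection{Core simulation}

We first state what we need from numbers.

\begin{definition}\label{def:counter}
A \emph{counter} consists of a tuple of types $\vec\sigma$, tuples $\Top$ and $\Pred(\bx)$ of safe terms of types $\vec\sigma$, and a safe term $\Sgn(\bx):\lst$. Here $\bx$ is a tuple of variables of types $\vec\sigma$ not occurring in $\Top$, and the only other variable allowed is $cs$. The counter \emph{counts to $M$} on input $w$ if there is a relation ``$\bs$ represents $m$'', between tuples of ground safe terms and numbers $0\leq m\leq M$, such that:
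\begin{enumerate}[label=(C\arabic*)]
\item $\Top$ represents $M$;
\item if $\bs$ represents $m$, then $\Sgn(\bs)\Downarrow\num{\min(m,1)}$;
\item if $\bs$ represents $m>0$, then $\Pred(\bs)$ represents $m-1$.
\end{enumerate}
\end{definition}

Our machine has one tape, with cells $0,1,2,\dots$. It begins in state $\sy{start}$ on cell $0$, which holds the blank $\blank$ and is followed by $w$. At the cost of a constant factor in time, we may assume that it never moves left from cell $0$, and that it halts on cell $0$, in state $\sy{accept}$ or $\sy{reject}$. We let the final configuration repeat forever, and add blank cells at all negative positions.

Let $\Gamma$ consist of the tape symbols and the pairs of a state and a tape symbol. Let $\gamma_t(q)\in\Gamma$ be the content of cell $q\in\mathbb{Z}$ at time $t$, paired with the state if the head is there. As usual, the transition table gives a function $\delta:\Gamma^3\to\Gamma$ with $\gamma_{t+1}(q)=\delta(\gamma_t(q-1),\gamma_t(q),\gamma_t(q+1))$. Now pass to a moving frame by setting $G(t,p)=\gamma_t(p-t)$. Then $G(t,p)=\blank$ for $p<0$, and
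\begin{equation}\label{eq:frame}
G(t,p)=\delta\big(G(t-1,p-2),\,G(t-1,p-1),\,G(t-1,p)\big)\qquad(t>0).
\end{equation}
Neither coordinate ever increases in this recursion. If the machine halts within $M$ steps, its answer can be read from $G(M,M)=\gamma_M(0)$.

Choose distinct numerals $\code{g}$ for the elements $g\in\Gamma$. Figure~\ref{fig:tm} transcribes the recursion, given a counter.

\begin{figure}[ht]
\[
\begin{array}{rcll}
\sy{decide}\ cs&\to&\sy{answer}\ (\sy{cell}_0\ \Top\ \Top)\\
\sy{answer}\ \code{g}&\to&\sy{true}&\text{if $g$ has state $\sy{accept}$}\\
\sy{answer}\ \code{g}&\to&\sy{false}&\text{for all other }g\in\Gamma\\[4pt]
\sy{cell}_0\ \bt\ \bp&\to&\multicolumn{2}{l}{\sy{ifz}\ \Sgn(\bt)\ \ (\sy{read}\ \code{(\sy{start},\blank)}\ cs\ \bp)}\\
&&\multicolumn{2}{l}{\qquad\big(\sy{step}\ (\sy{cell}_2\ \bt^-\ \bp)\ (\sy{cell}_1\ \bt^-\ \bp)\ (\sy{cell}_0\ \bt^-\ \bp)\big)}\\
\sy{cell}_{k+1}\ \bt\ \bp&\to&\sy{ifz}\ \Sgn(\bp)\ \code{\blank}\ (\sy{cell}_k\ \bt\ \bp^-)&\text{for }k\in\{0,1\}\\
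\sy{step}\ \code{g_1}\ \code{g_2}\ \code{g_3}&\to&\code{\delta(g_1,g_2,g_3)}&\text{for }g_1,g_2,g_3\in\Gamma\\[4pt]
\sy{read}\ y\ \nil\ \bp&\to&\sy{ifz}\ \Sgn(\bp)\ y\ \code{\blank}\\
\sy{read}\ y\ (\sy{a}\cons xs)\ \bp&\to&\sy{ifz}\ \Sgn(\bp)\ y\ (\sy{read}\ \code{a}\ xs\ \bp^-)&\text{for }a\in I
\end{array}
\]
\caption{The simulation. We abbreviate $\Pred(\bx)$ to $\bx^-$.}\label{fig:tm}
\end{figure}

\begin{lemma}\label{lem:core}
Suppose that on input $w$ the counter counts to $M$ and the machine halts within $M$ steps. Then $\sy{decide}\ \overline{w}\Downarrow\sy{true}$ if the machine accepts $w$, and $\sy{decide}\ \overline{w}\Downarrow\sy{false}$ otherwise.
\end{lemma}

\begin{proof}
By induction on the word $v$, if $\bp$ represents $p$ then $\sy{read}\ \code{g}\ \overline{v}\ \bp\Downarrow\code{g'}$, where $g'$ is the letter at position $p$ of $g\,v\,\blank\blank\cdots$, counting from $0$. Next we claim that, if $\bt$ represents $t$ and $\bp$ represents $p$, then
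\[
\sy{cell}_k\ \bt\ \bp\Downarrow\code{G(t,p-k)}\qquad(k=0,1,2).
\]
We use induction on $t+p$. For $k=0$, the case $t=0$ is the property of $\sy{read}$, and the case $t>0$ follows from~\eqref{eq:frame} and the induction hypothesis for $(t-1,p)$. For $k>0$, the case $p=0$ holds because $G(t,-k)=\blank$, and the case $p>0$ is the induction hypothesis for $(t,p-1)$. Hence $\sy{cell}_0\ \Top\ \Top\Downarrow\code{G(M,M)}$, and the lemma follows.
\end{proof}

\subsection{Representing numbers}

Fix a base $b\geq2$, and put $M_0=n$ and $M_{j+1}=b^{M_j}-1$. For $0\leq j\leq K$ we will represent the numbers $0,\dots,M_j$ at \emph{level $j$}. At level $0$, a number is a suffix of the input. At level $j+1$, it is a table of $M_j$ digits, indexed by the positive numbers of level $j$. The types are
\[
\vec\sigma_0=(\lst),\qquad
\vec\sigma_1=(\underbrace{\lst,\dots,\lst}_{b}),\qquad
\vec\sigma_{j+1}=(\vec\sigma_j\Rightarrow\lst)\quad(j\geq1),
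\]
where $\vec\sigma_j\Rightarrow\lst$ is the curried function type. For $j\geq1$, the types in $\vec\sigma_j$ have order $j-1$.

For $\bx$ of types $\vec\sigma_{j+1}$ and $\bi$ of types $\vec\sigma_j$, we define the \emph{lookup} $\bx[\bi]:\lst$. If $j\geq1$, it is just the application $\bx\ \bi$. If $j=0$, it is $\sy{look}\ \bx\ \bi$, with the rules
\[
\begin{array}{rcll}
\sy{look}\ x_0\cdots x_{b-1}\ z&\to&\sy{same}\ x_d\ z\ \num{d}&\text{for }0\leq d<b\\
\sy{same}\ \nil\ \nil\ y&\to&y\\
\sy{same}\ (h\cons xs)\ (h'\cons ys)\ y&\to&\sy{same}\ xs\ ys\ y .
\end{array}
\]
For data lists $u,v$, induction on $u$ shows that $\val(\sy{same}\ u\ v\ t)$ is $\val(t)$ if $u$ and $v$ have equal length, and is empty otherwise. By unfolding, for ground safe terms $s,s',t$ we get
\begin{equation}\label{eq:same}
\val(\sy{same}\ s\ s'\ t)=
\begin{cases}
\val(t)&\text{if some $u\in\val(s)$ and $v\in\val(s')$ have equal length,}\\
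\emptyset&\text{otherwise.}
\end{cases}
\end{equation}

\begin{definition}\label{def:rep}
Let $u_i$ be the suffix of $\overline{w}$ of length $i$. A ground safe term $s$ \emph{represents $i$ at level $0$} if $s\Downarrow u_i$. A tuple $\bs$ of ground safe terms of types $\vec\sigma_{j+1}$ \emph{represents}
\[
m=\sum_{i=1}^{M_j}d_i\,b^{i-1}\qquad(0\leq d_i<b)
\]
\emph{at level $j+1$} if $\bs[\bt]\Downarrow\num{d_i}$ whenever $\bt$ represents some $i\geq1$ at level $j$.
\end{definition}

\begin{example}
At level $1$, the component $s_d$ lists the positions that carry the digit $d$. For $b=3$ and $n=2$, the number $5=2+1\cdot3$ is represented by any triple $(s_0,s_1,s_2)$ with $\val(s_0)=\emptyset$, $\val(s_1)=\{u_2\}$ and $\val(s_2)=\{u_1\}$.
\end{example}

The following lemma turns a formula for the digits into a number. After it, the difference between sets and functions plays no further role.

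\begin{lemma}[Tabulation]\label{lem:tab}
Let $j<K$, and let $e:\lst$ be a safe term with variables among $cs,\by,\bi$, where the types of $\by$ have order below $K$ and $\bi$ has types $\vec\sigma_j$. With cons-free rules for fresh symbols of order at most $K$, we can define a tuple $\Lambda\bi.e$ of safe terms of types $\vec\sigma_{j+1}$, with variables among $cs,\by$, such that the following holds after substituting any ground safe terms for $\by$.

If $d_1,\dots,d_{M_j}$ are digits and $e[\bi:=\bt]\Downarrow\num{d_i}$ whenever $\bt$ represents some $i\geq1$ at level $j$, then $\Lambda\bi.e$ represents $\sum_i d_i\,b^{i-1}$ at level $j+1$.
\end{lemma}

\begin{proof}
For $j\geq1$, add the rule $\sy{tab}\ \by\ \bi\to e$ and let $\Lambda\bi.e=\sy{tab}\ \by$. Then $(\Lambda\bi.e)[\bt]$ unfolds to $e[\bi:=\bt]$.

For $j=0$, the tuple $\bi$ is a single variable. For each digit $d$, add the rules
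\[
\begin{array}{rcl}
\sy{tab}_d\ \by\ (h\cons xs)&\to&\sy{same}\ (e[\bi:=h\cons xs])\ \num{d}\ (h\cons xs)\\
\sy{tab}_d\ \by\ (h\cons xs)&\to&\sy{tab}_d\ \by\ xs
\end{array}
\]
and let $\Lambda\bi.e=(\sy{tab}_0\ \by\ cs,\dots,\sy{tab}_{b-1}\ \by\ cs)$. These rules are cons-free, as $h\cons xs$ occurs on the left. Since $u_i$ represents $i$, equation~\eqref{eq:same} and induction on $m$ give
\[
\val(\sy{tab}_d\ \by\ u_m)=\{u_i\mid1\leq i\leq m,\ d_i=d\}\qquad(0\leq m\leq n).
\]
Now let $t\Downarrow u_i$ with $i\geq1$. The values of $(\Lambda\bi.e)[t]$ are those of the terms $\sy{same}\ (\sy{tab}_d\ \by\ u_n)\ t\ \num{d}$ for $0\leq d<b$. By~\eqref{eq:same}, only $d=d_i$ contributes, and it contributes $\num{d_i}$.
\end{proof}

\subsection{Counting}

It remains to subtract one. The rules
\[
\sy{dec}\ \nil\to\num{b-1}\qquad\qquad\sy{dec}\ (h\cons xs)\to xs
\]
shorten a non-empty suffix, and also decrement a digit modulo $b$.

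\begin{lemma}\label{lem:count}
For each $j\leq K$ there is a counter with types $\vec\sigma_j$ that counts to $M_j$ on every input, with the representation of Definition~\ref{def:rep}. It uses cons-free rules and symbols of order at most $K$.
\end{lemma}

\begin{proof}
At level $0$, take $\Top_0=cs$, $\Pred_0(x)=\sy{dec}\ x$ and $\Sgn_0(x)=\sy{ifz}\ x\ \num{0}\ \num{1}$. Conditions (C1)--(C3) are immediate. Given the counter at level $j<K$, add the rule
\[
\sy{low}_j\ \bx\ \bi\to\sy{ifz}\ \Sgn_j(\bi)\ \num{0}\ \big(\sy{ifz}\ \bx[\bi]\ (\sy{low}_j\ \bx\ \Pred_j(\bi))\ \num{1}\big)
\]
and define
\[
\begin{array}{rcl}
\Top_{j+1}&=&\Lambda\bi.\ \num{b-1}\\
\Sgn_{j+1}(\bx)&=&\sy{low}_j\ \bx\ \Top_j\\
\Pred_{j+1}(\bx)&=&\Lambda\bi.\ \sy{ifz}\ (\sy{low}_j\ \bx\ \Pred_j(\bi))\ (\sy{dec}\ \bx[\bi])\ \bx[\bi].
\end{array}
\]
All argument types have order at most $j<K$. Condition (C1) follows from Lemma~\ref{lem:tab}.

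Let $\bs$ represent $m$, with digits $d_1,\dots,d_{M_j}$. If $\bt$ represents $i$ at level $j$, induction on $i$ shows that $\sy{low}_j\ \bs\ \bt\Downarrow\num{0}$ if $d_1,\dots,d_i$ are all zero, and $\sy{low}_j\ \bs\ \bt\Downarrow\num{1}$ otherwise. Taking $\bt=\Top_j$ gives (C2).

For $m>0$, digit $i$ of $m-1$ is $(d_i-1)\bmod b$ if $d_1,\dots,d_{i-1}$ are all zero, and is $d_i$ otherwise. This digit is the unique value of the body of $\Pred_{j+1}(\bs)$ when $\bi$ is replaced by a representation of $i\geq1$. So Lemma~\ref{lem:tab} gives (C3).
\end{proof}

\begin{theorem}\label{thm:simulation}
Every problem in $\etime{K}$ is decided by a cons-free ATRS of order $K$.
\end{theorem}

\begin{proof}
Choose a machine of the form above and $a\geq1$ such that it halts within $\exp_2^K(an)$ steps. Take $b=2^a+1$. Every $M_j$ is positive, so $M_{j+1}=(2^a+1)^{M_j}-1\geq2^{aM_j}$, and hence $M_K\geq\exp_2^K(an)$. Use the level-$K$ counter in Figure~\ref{fig:tm}. The rules are left-linear and cons-free, all symbols have order at most $K$, and $\sy{cell}_0$ has order exactly $K$. Lemma~\ref{lem:core} completes the proof.
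\end{proof}

\section{Finding normal forms}\label{sec:algorithm}

For the converse, fix a cons-free ATRS of order $K\geq1$. Given a basic term $s$ of size $n$, we will compute $\val(s)$. Let $\B$ consist of the data subterms of $s$ and of the right-hand sides, so that $|\B|=O(n)$. In this section, all terms are $\B$-safe.

\begin{definition}
The finite set $P_\sigma$ of \emph{properties} of type $\sigma$ is given by
\[
P_\iota=\{d\in\B\mid d:\iota\}\quad\text{for a sort }\iota,\qquad\quad
P_{\sigma\Rightarrow\tau}=\{A\mapsto q\mid A\subseteq P_\sigma,\ q\in P_\tau\},
\]
where $A\mapsto q$ is a formal pair, and $\mapsto$ associates to the right. A \emph{table} $T$ assigns a set $T(\ff)\subseteq P_\sigma$ to every defined symbol $\ff:\sigma$. An \emph{environment} $\eta$ does the same for some variables. Given $T$ and an environment for the variables of $t:\sigma$, we define $\sem{t}_\eta\subseteq P_\sigma$ by
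\begin{gather*}
\sem{d}_\eta=\{d\}\ \ (d\in\B),\qquad\sem{\ff}_\eta=T(\ff),\qquad\sem{x}_\eta=\eta(x),\\
\sem{t\ u}_\eta=\{q\mid(A\mapsto q)\in\sem{t}_\eta\text{ for some }A\subseteq\sem{u}_\eta\}.
\end{gather*}
The last clause applies to terms outside $\B$. For ground terms we omit $\eta$.
\end{definition}

Properties are intersection types. One should read $d$ as ``can reduce to $d$'', and $A\mapsto q$ as ``has property $q$ when applied to an argument with all the properties in $A$''.

\begin{algorithm}\label{alg}
Start with $T(\ff)=\emptyset$ for all $\ff$. Search for a $\B$-instance $\ff\ p_1\cdots p_k\to r$, an environment $\eta$ for its variables, and a property $q\in\sem{r}_\eta$, such that
\begin{equation}\label{eq:entry}
\sem{p_1}_\eta\mapsto\cdots\mapsto\sem{p_k}_\eta\mapsto q
\end{equation}
is not in $T(\ff)$. Add it to $T(\ff)$, and repeat. When the search fails, return $\sem{s}$.
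\end{algorithm}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg} runs in time $\exp_2^K(O(n))$.
\end{lemma}

\begin{proof}
For each fixed type $\sigma$ of order at most $k$, we have $|P_\sigma|\leq\exp_2^k(O(n))$. This is clear for sorts, and follows for arrow types by induction from $|P_{\sigma\Rightarrow\tau}|=2^{|P_\sigma|}\cdot|P_\tau|$ and~\eqref{eq:exp}. Only the finitely many types occurring within the types of $\F$ are relevant. So there is an $N=\exp_2^K(O(n))$ that bounds $n$, $|\B|$ and $|P_\sigma|$ for these types, and also bounds $2^{|P_\sigma|}$ for those of order below $K$.

The table can grow only $O(N)$ times. A rule with $k$ arguments has at most $N^k$ instances. Each variable of an instance is an argument of a symbol, so its type has order below $K$, and there are at most $N^k$ environments. Finally, $\sem{r}_\eta$ and $\sem{s}$ are computed by a bounded number of applications to sets of at most $N$ properties, each property having size polynomial in $N$. The total time is thus polynomial in $N$.
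\end{proof}

\subsection{Algorithm correctness}

We prove the two inclusions separately.

\begin{lemma}\label{lem:complete}
For the final table, $\val(s)\subseteq\sem{s}$.
\end{lemma}

\begin{proof}
Since $d\in\sem{d}$ for $d\in\B$, it suffices by Lemma~\ref{lem:safe} to show that $t\to t'$ implies $\sem{t'}\subseteq\sem{t}$ for ground terms. The clause for application is monotone in both arguments. So we need only consider $t=(\ff\ p_1\cdots p_k)\theta$ and $t'=r\theta$ for a $\B$-instance $\ff\ p_1\cdots p_k\to r$.

Put $\eta(x)=\sem{\theta(x)}$. Then $\sem{u\theta}=\sem{u}_\eta$ for every term $u$ over these variables, by induction on $u$. If $q\in\sem{t'}=\sem{r}_\eta$, then $T(\ff)$ contains~\eqref{eq:entry}, because the search has failed. Hence $q\in\sem{\ff\ p_1\cdots p_k}_\eta=\sem{t}$.
\end{proof}

\begin{lemma}\label{lem:sound}
At every stage of the algorithm, $\sem{s}\subseteq\val(s)$.
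\end{lemma}

\begin{proof}
For ground terms, define $t\models q$ by induction on the type:
\[
t\models d\iff t\to^*d,\qquad\quad
t\models A\mapsto q\iff t\ u\models q\text{ for all ground }u\text{ with }u\models A.
\]
Here $u\models A$ means that $u\models q'$ for all $q'\in A$. By induction on the type, if $t\to^*t'$ and $t'\models q$, then $t\models q$.

Call a table \emph{sound} if $\ff\models T(\ff)$ for all $\ff$. For a sound table and any term $u$,
\begin{equation}\label{eq:fund}
\text{if }\theta(x)\models\eta(x)\text{ for all variables $x$ of $u$, then }u\theta\models\sem{u}_\eta .
\end{equation}
This is immediate for variables, defined symbols and elements of $\B$. If $q\in\sem{u\ v}_\eta$, then $(A\mapsto q)\in\sem{u}_\eta$ for some $A\subseteq\sem{v}_\eta$. By induction, $u\theta\models A\mapsto q$ and $v\theta\models A$, so $(u\ v)\theta\models q$.

The empty table is sound. Suppose that~\eqref{eq:entry} is added to a sound table, and take ground terms $t_j\models\sem{p_j}_\eta$ for $1\leq j\leq k$. If $p_j\in\B$, this says that $t_j\to^*p_j$. If $p_j$ is a variable, put $\theta(p_j)=t_j$. Then $\ff\ t_1\cdots t_k\to^*r\theta$, and $r\theta\models q$ by~\eqref{eq:fund}. Hence $\ff\ t_1\cdots t_k\models q$. So $\ff$ has property~\eqref{eq:entry}, and the table remains sound. The lemma is now~\eqref{eq:fund} for $u=s$.
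\end{proof}

\begin{theorem}\label{thm:algorithm}
Every problem accepted by a cons-free ATRS of order $K$ is in $\etime{K}$.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg} on $s=\sy{decide}\ \overline{w}$, which has size $O(|w|)$, and test whether the output contains $\sy{true}$. Lemmas~\ref{lem:complete} and~\ref{lem:sound} give correctness, and Lemma~\ref{lem:time} gives the time bound.
\end{proof}

\subsection{Characterization result}

Theorems~\ref{thm:simulation} and~\ref{thm:algorithm} together yield the theorem of Kop and Simonsen.

\begin{corollary}\label{cor:main}
For every $K\geq1$, a decision problem is in $\etime{K}$ if and only if it is accepted by a cons-free ATRS of order $K$. The system can moreover be chosen to decide the problem.
\end{corollary}

\section{Conclusions}

We have reproved the characterization of $\etime{K}$ by cons-free rewriting, with no restriction on overlaps, termination or reduction strategy. Both directions start from the fact that data terms behave as atoms, so that a term of base type matters only through its set of values. For the lower bound, such sets store the first table of digits at no cost in type order. For the upper bound, they are the first powerset in the definition of properties. This accounts for the exponential that separates rewriting from deterministic cons-free programming.

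\subsection{Future work}

We have not treated the extensions with pairing from~\cite{ks17}. There it is conjectured that cons-free systems with unrestricted pairs accept only elementary sets. Matching a pair can expose unevaluated components, so Lemma~\ref{lem:safe} no longer describes all steps. It would be interesting to see whether adding pairs of sets of properties to \S\,\ref{sec:algorithm} gives an equally short proof of that bound.

\end{document}
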